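# Freezing of superfluid Bose clusters by a single isotopic substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that, for suitable isotope-independent central pair potentials, one heavier impurity turns a superfluid cluster of bosons into a rigid solid. The effect occurs for every size $N\ge 23$ and every mass excess, however small. The superfluid fraction drops from arbitrarily close to one to arbitrarily close to zero, whereas a distinguishable impurity of equal mass leaves it arbitrarily close to one. In large clusters the heavy impurity can be made to sit at the center, with the equal-mass one outside the host. For any potential, an equal-mass impurity changes the odds of a given structure by at most a factor $N$, and this bound is optimal. Implications for *para*-hydrogen clusters are discussed.

---

Small clusters of *para*-hydrogen (*p*-H$_2$) are the main setting in which molecular superfluidity is sought. The rotational spectra of embedded dopants give evidence for it [1,2], and Quantum Monte Carlo simulations predict it in pristine clusters of up to about 27 molecules [3,4]. Isotopic substitution is a clean probe of these systems, because it changes the mass and statistics of a molecule while leaving its interactions essentially intact.

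Using the Silvera-Goldman (SG) potential, Mezzacapo and Boninsegni [5] found that one or two *ortho*-deuterium (*o*-D$_2$) molecules make clusters of more than 22 molecules solidlike. For $N=25$ at 1 K, one *o*-D$_2$ lowers the superfluid fraction from 75% to below 20%, while one *ortho*-hydrogen (*o*-H$_2$) lowers it to about 60%. The heavy molecule lies near the center, as in earlier simulations without exchanges [6], and the light one near the surface. The same authors later found a similar contrast for $N=27$, and equal suppression by the two isotopes in the rigid $N=26$ cluster [7]. Related simulations are reviewed in Ref. [8], and much larger 50/50 mixtures are studied in Ref. [9].

The evidence for the single-impurity effect is thus numerical, and concerns fewer than thirty molecules and a mass ratio of two. It leaves open whether the effect must fade for large clusters or small mass differences, and whether the suppression can be complete. To our knowledge, the effect has not been proved for any pair potential.

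In this paper, we show that pair interactions impose none of these limits. We construct potentials for which one heavy impurity causes an essentially complete switch, for any $N\ge23$ and any mass excess. These potentials are designed, and the result is not a proof for the SG interaction. We also derive two inequalities that hold for all potentials, SG included, and that separate the effect of statistics from that of mass.

We set $\hbar=k_B=1$, take the host mass as the unit, and write $\beta=1/T$. The Hamiltonian, with the center of mass removed, is

$$H=-\sum_{i=1}^N\frac{\nabla_i^2}{2m_i}+\sum_{i<j}v(r_{ij}).\tag{1}$$

The *pristine* cluster consists of $N$ identical bosons. In the *tagged* cluster, particle $N$ is distinguishable and has unit mass, like *o*-H$_2$. In the *heavy* cluster it has mass $M>1$, like *o*-D$_2$. We put $\delta=1-1/M$.

A potential is called *admissible* if it is bounded and continuous on finitely many bounded open intervals, and infinite elsewhere. The innermost wall is a hard core and the outermost one prevents evaporation. We assume that some configuration is allowed. The SG potential with two such walls is an example.

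Let ${\bf s}_i$ be the position of a host particle relative to the host center of mass. The superfluid fraction of the host is given by the area estimator [10,11],

$$\rho_S=\frac{\langle A^2\rangle}{\beta I_c},\qquad A=\sum_{\rm host}\int({\bf s}_i\times d{\bf s}_i)_z,\qquad I_c=\Big\langle\sum_{\rm host}s_{i\perp}^2\Big\rangle ,\tag{2}$$

where averages are over imaginary-time paths. Equivalently, $1-\rho_S=\beta(J,J)/I_c$. Here $J$ is the internal angular momentum of the host along $z$, and $(J,J)\ge0$ is its imaginary-time averaged autocorrelation, equal to $\langle J^2\rangle$ if $J$ is conserved. In particular $\langle A^2\rangle\le\beta I_c$.

The shape of the solid will be a set $X$ of $N$ points ${\bf x}_i$ in space. Boutin and Kemper [12] proved that, for $N\ge5$ and outside the zero set of a nonzero polynomial, $X$ is determined up to isometry and relabeling by the unordered list of its distances. We call $X$ *generic* if it has this property and its coordinates are algebraically independent over the rationals. Almost every $X$ is generic.

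**Theorem 1.** *Fix $N\ge23$, $M>1$, $\varepsilon>0$, a generic $X$, and temperatures $0<T_1\le T_2$. Let $v_0$ be any admissible potential that is finite on a single interval $(a,\ell)$. There are a scale $L$ and an admissible $v$, equal to $v_0$ for $r<\ell$, such that for all $T\in[T_1,T_2]$:*

*(i) For the pristine and tagged clusters, $\rho_S$ differs by less than $\varepsilon$ from its value for $v_0$.*

*(ii) For the heavy cluster, $\rho_S<\varepsilon$. With probability above $1-\varepsilon$ no exchange occurs, and all pair distances stay within $\varepsilon$ of those of $LX$, suitably labeled, throughout imaginary time.*

Let $D$ be the set of distances in $X$, and $P=N(N-1)/2$. As in classical inverse design [13,14], we place a well at each target distance:

$$v(r)=\begin{cases}v_0(r),& a<r<\ell,\\ \tfrac12\nu^2(r-Ld)^2-u\nu,& |r-Ld|<w,\ d\in D,\\ +\infty,&\text{otherwise.}\end{cases}\tag{3}$$

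The depth $u$ is fixed by Eq. (7) below. We then take $L$ large, $w$ small and $\nu$ large, in this order. The idea is to choose the depth so that zero-point motion just prevents the solid from forming. The difficulty is to exclude all partly solid states.

Call a pair *short* if $r_{ij}<\ell$, and *long* otherwise. The *pattern* of a configuration records the interval of Eq. (3) in which each pair lies. It is constant along any allowed path.

**Lemma 1.** *For large $L$ and small $w$, every allowed pattern is of one of three types. In the liquid, all pairs are short. In a solid, the pattern is that of $LX$ with some labeling. In an intermediate pattern, $N-k$ particles are mutually short and the other $k=1$ or $2$ are long from all of these.*

*Proof.* We first show that any nine or fewer squared distances of $X$ are algebraically independent. A linear relation among their gradients gives $\sum_jc_{ij}({\bf x}_i-{\bf x}_j)=0$ for each $i$. No four points of $X$ are coplanar, so each point involved in the relation has at least four nonzero coefficients. This requires five points and ten pairs. The claim follows from the Jacobian criterion, and it implies that $D$ has $P$ elements.

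The Cayley-Menger determinant of four or five points is an integer polynomial in the squared distances. It is nonzero when these are all equal, so it remains a nonzero polynomial when some of its variables are identified. Two facts follow:

(a) The four-point determinant is nonzero for every choice of six distances from $D$.

(b) Five points in space whose mutual distances lie in $D$ have ten different distances, since their determinant vanishes.

There are finitely many patterns. By compactness, it suffices to treat $w=0$, with short distances in $[a,\ell]$. Take $L$ so large that $L\min D>2\ell$ and the elements of $LD$ are more than $\ell$ apart. Being short is then an equivalence relation, whose classes we call droplets. By the triangle inequality, a particle outside a droplet is equidistant from all its members.

Suppose all droplets are single particles. Any two pairs lie in a common set of five particles, so by (b) all $P$ distances differ. They exhaust $LD$, and the configuration is congruent to $LX$ by Ref. [12].

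Suppose instead that there are several droplets, one containing two particles $i,j$. All particles outside it lie on the plane bisecting $i$ and $j$. If there were three other droplets, one particle from each and the midpoint of $i,j$ would be coplanar, with distances within $\ell/2$ of $LD$. For large $L$ this contradicts (a).

There are thus at most three droplets, and one of them has at least three members. These lie on a sphere about an outside particle, so they are not collinear. The outside particles, being equidistant from them, lie on one line.

If there were three outside particles, two would share a droplet. The third cannot belong to that droplet, since three collinear points cannot lie on a sphere. Nor can it belong to another, since it would then be the midpoint of the two. Hence there are at most two outside particles. ∎

Next, we compare the lowest energies of the patterns, with Dirichlet conditions at the walls. Let ${\bf e}_{ij}$ be the unit vector joining ${\bf x}_i$ and ${\bf x}_j$, and define the $3N\times3N$ matrix $K$ by

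$$y\cdot Ky=\sum_{i<j}[{\bf e}_{ij}\cdot({\bf y}_i-{\bf y}_j)]^2 .$$

Its kernel consists of the six rigid motions, its trace is $N(N-1)$, and $K\le N$ because $\sum_{i<j}|{\bf y}_i-{\bf y}_j|^2\le N|y|^2$. The zero-point energy of the solid, in units of $\nu$, is

$$\tfrac12{\rm Tr}\,(\Lambda^{1/2}K\Lambda^{1/2})^{1/2},\tag{4}$$

where $\Lambda$ is the diagonal matrix of inverse masses. We denote it by $\zeta$ for equal masses, and by $\zeta_i$ when the heavy particle occupies site $i$.

The Cauchy-Schwarz inequality on the $3N-6$ nonzero eigenvalues gives

$$\frac{\zeta}{P}\le\sqrt{\frac{3(N-2)}{N(N-1)}}<\frac1{\sqrt8}\qquad(N\ge23).\tag{5}$$

In the other direction, $\sqrt K\ge K/\sqrt N$ gives $\zeta\ge\sqrt N(N-1)/2$. Use the equal-mass Gaussian ground state as a trial state for the heavy solid, regularizing the zero modes by $K\to K+\eta$ with $\eta\to0$. The kinetic energies of the sites add up to $\zeta/2$, and the substitution removes a fraction $\delta$ of one of them. Therefore

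$$\min_i\zeta_i\le\zeta-\frac{\delta\zeta}{2N}\le\zeta-\delta\,\frac{N-1}{4\sqrt N}\le\zeta-\delta .\tag{6}$$

We now choose

$$u=\frac{\zeta-\delta/8}{P}<\frac1{\sqrt8}.\tag{7}$$

**Lemma 2.** *For small $w$ there are constants $\theta,C>0$ such that, as $\nu\to\infty$, the lowest energies of the solid and intermediate patterns satisfy*

$$\begin{aligned}\text{equal masses:}&\quad E_{\rm sol}=\tfrac18\delta\nu+o(\nu),&& E_{\rm int}\ge\theta\nu-C,\\ \text{heavy cluster:}&\quad E_{\rm sol}\le-\tfrac78\delta\nu+o(\nu),&& E_{\rm int}\ge-\tfrac1{\sqrt2}\delta\nu-C .\end{aligned}$$

*Proof.* In a solid pattern the potential is $\nu^2W-u\nu P$. The function $W\ge0$ vanishes only on the congruent copies of $LX$, and grows quadratically away from them.

We apply the standard harmonic approximation [15], localizing in balls of radius $\nu^{-2/5}$. The localization error is $O(\nu^{4/5})$. In a ball within $\nu^{-2/5}$ of a zero of $W$, replacing $W$ by its quadratic part also costs $O(\nu^{4/5})$. In every other ball, $\nu^2W\ge c\nu^{6/5}\gg\nu$. A cut-off Gaussian gives the matching upper bound.

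The ground-state energy of the pattern is thus $\nu(\zeta-uP)+o(\nu)$, or $\nu(\zeta_i-uP)+o(\nu)$ with the heavy particle on site $i$. Equations (6) and (7) give both statements on $E_{\rm sol}$.

For an intermediate pattern, consider a particle $i$ with $k$ long bonds, the other particles being held fixed. Let $f_c=r_{ic}-Ld_c$ be the stretch of bond $c$, and set

$${\bf h}=\nu\sqrt{m_i/k}\,\sum_cf_c\nabla_ir_{ic}.$$

Then $|{\bf h}|^2\le m_i\nu^2\sum_cf_c^2$. Also $\nabla_i\cdot{\bf h}\ge(1-\gamma)\nu\sqrt{m_ik}$, with $\gamma=2w/(L\min D-w)$. Expanding $\int|\nabla_i\psi+{\bf h}\psi|^2\ge0$ gives

$$-\frac{\nabla_i^2}{2m_i}+\frac{\nu^2}2\sum_cf_c^2\ \ge\ (1-\gamma)\frac\nu2\sqrt{\frac k{m_i}}.\tag{8}$$

Apply this to each member of the large droplet. If the two outside particles form a long pair, apply it also to one of them, for that bond alone. Each long bond is used exactly once, and each kinetic term at most once.

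Since $k\le2$, at unit mass every long bond costs at least $(1-\gamma)\nu/\sqrt8$, while it gains $u\nu$. By Eq. (7), $\theta=(1-\gamma)/\sqrt8-u$ is positive for small $w$. A heavy particle lowers its term (8) by at most $\nu(1-M^{-1/2})/\sqrt2\le\delta\nu/\sqrt2$. The short pairs contribute a bounded amount. ∎

It remains to show that the solid is not superfluid. The absence of exchanges does not suffice for this, since any finite rotor has $\rho_S\to1$ as $T\to0$.

**Lemma 3.** *In a solid pattern no exchange occurs, and $\langle A^2\rangle\le C\beta^2\ln^2(e+L/\sqrt\beta)$, with $C$ depending only on $X$ and $M$.*

*Proof.* The distances of $X$ all differ, so every nontrivial permutation changes the pattern. All paths are therefore closed loops $q_\tau$ in the $n=3N-3$ mass-weighted internal coordinates. They lie in a ball of radius $O(L)$. In these coordinates $A=\oint Bq\cdot dq$, where $B$ is a constant antisymmetric matrix with $\|B\|\le1$.

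Let $g(\tau,q)$ be a vector field that is affine and divergence-free in $q$, and piecewise constant in $\tau$. We claim that

$$\Big\langle\exp\Big(\int g\cdot dq-\frac12\int_0^\beta|g|^2d\tau\Big)\Big\rangle\le1.\tag{9}$$

By the Girsanov and Feynman-Kac formulas, the left side is ${\rm Tr}\,U/{\rm Tr}\,e^{-\beta H}$. Here $U$ is the time-ordered evolution generated by $H-g\cdot\nabla$, and traces are taken in the given pattern.

The operator $g\cdot\nabla$ is antisymmetric. On the $j$-th antisymmetric tensor power, the real part of the generator is therefore at least $E_1+\dots+E_j$, the sum of the $j$ lowest eigenvalues of $H$. Hence the product of the $j$ largest singular values of $U$ is at most $e^{-\beta(E_1+\dots+E_j)}$. Such bounds on products imply the corresponding bounds on sums [16], which proves Eq. (9).

Take first $g$ equal to a constant vector on $[0,\tau]$ and zero afterwards. Equation (9) bounds the generating function of $q_\tau-q_0$ by that of free diffusion, so $\langle|q_\tau-q_0|^4\rangle\le C\beta^2$. Consequently

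$$Y=\beta^{-2}\int_0^\beta\big(|q_\tau-q_0|+\sqrt{n\beta}\big)^2d\tau$$

satisfies $\langle Y^2\rangle\le C$.

Take next $g=\pm B(q-c)/\beta$, where $c$ runs over a cubic grid of spacing $\sqrt\beta$ covering the ball. The grid has $\mathcal N\le C(1+L/\sqrt\beta)^n$ points. On a closed loop, $\int g\cdot dq=\pm A/\beta$ for every $c$. For the grid point nearest to $q_0$, moreover, $\int|g|^2d\tau\le Y$.

We sum Eq. (9) over $c$ and both signs, a discrete form of the method of mixtures [17]. This shows that $Q=e^{|A|/\beta-Y/2}$ has mean at most $2\mathcal N$. Now $|A|/\beta\le Y/2+\ln(e+Q)$, and $\ln^2(e+Q)$ is concave in $Q$. Thus

$$\langle A^2\rangle/\beta^2\le\tfrac12\langle Y^2\rangle+2\ln^2(e+2\mathcal N).\qquad ∎$$

*Proof of Theorem 1.* Split the partition function by type, $Z=Z_{\rm liq}+Z_{\rm sol}+Z_{\rm int}$. The first term is the partition function for $v_0$, and does not depend on $\nu$.

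The potential is bounded below by $-C\nu$. If $H\ge E$ in a pattern, with $E=O(\nu)$, then

$${\rm Tr}\,e^{-\beta H}\le e^{-(\beta-1/\nu)E}\,{\rm Tr}\,e^{-H/\nu}\le C\nu^{n/2}e^{-\beta E}.\tag{10}$$

Symmetrization can only lower the total trace. Conversely $Z_{\rm sol}\ge e^{-\beta E_{\rm sol}}$, because the permuted copies of a solid ground state have disjoint supports, and their sum is a Bose state.

For equal masses, Lemma 2 and Eq. (10) show that $Z_{\rm sol}+Z_{\rm int}\to0$ as $\nu\to\infty$. Within each type, $\langle A^2\rangle\le\beta I_c\le C\beta L^2$. Both averages in Eq. (2) therefore tend to their values for $v_0$, which proves (i). The same argument applies to $N$ distinguishable particles of unit mass.

For the heavy cluster, $7/8>1/\sqrt2$ implies $Z_{\rm sol}/Z\to1$. In the solid, rotational invariance gives $I_c\ge cL^2$, with $c>0$ depending only on $X$. By Lemma 3,

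$$\limsup_{\nu\to\infty}\rho_S\le C\beta L^{-2}\ln^2(e+L/\sqrt\beta).$$

This is below $\varepsilon$ for large $L$. Taking $w<\varepsilon$ completes (ii). All the estimates are uniform in $T\in[T_1,T_2]$. ∎

The barriers between the wells need not be infinite. If they have a finite height, the path weights decrease to those used above as the height grows. By dominated convergence, the conclusions persist at a given temperature for high enough barriers.

Theorem 1 preserves whatever superfluid response $v_0$ produces. We now choose a liquid for which that response is nearly complete, and locate the impurities.

**Theorem 2.** *Fix $M>1$, $T>0$ and $\varepsilon>0$. For every $N\ge23$ there is an admissible potential for which the pristine and tagged clusters have $\rho_S>1-\varepsilon$, while the heavy cluster satisfies Theorem 1(ii). For all sufficiently large $N$, it can be chosen so that, in addition:*

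*(i) $N$ distinguishable particles of unit mass have $\rho_S<\varepsilon$.*

*(ii) The mean square distance of the tagged impurity from the host center of mass exceeds $1/\varepsilon$ times that of a host particle.*

*(iii) With probability above $1-\varepsilon$, the heavy impurity occupies a site whose distance from the centroid of the solid is less than $\varepsilon$ times its radius.*

Property (i) shows that the superfluidity being destroyed is due to Bose statistics, and not merely to the small size of the liquid.

*Proof.* Start from $v_h(r)=\omega^2r^2/2N$, and put $b=\beta\omega$. In the pristine cluster the potential energy is $\frac12\omega^2\sum s_i^2$. In the tagged cluster it is

$$\tfrac12\omega^2\Big(\sum_{\rm host}s_i^2+\mu s_N^2\Big),\qquad \mu=1-1/N,\tag{11}$$

where ${\bf s}_N$ is the impurity position relative to the host center of mass. In both cases the host is an ideal Bose gas of $N_H$ particles in a trap of frequency $\omega$, with its center of mass factored out; the moment of inertia of such a gas was studied in Ref. [18]. The ground state has $J=0$, so $\rho_S\to1$ as $b\to\infty$ at any fixed $N$.

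Now fix $b$ and let $N$ grow. In the trapped gas, the occupation numbers of the excited orbitals are independent geometric variables, conditioned on their sum being at most $N_H$. The probability of this condition is bounded below, and the unconditioned energy and squared angular momentum have finite means. Removing the independent center-of-mass oscillator only lowers these means. Hence $\langle J^2\rangle$ and the excitation energy stay bounded.

The virial theorem then gives $I_c=N_H/\omega+O(1)$ and $\langle s_i^2\rangle\to3/(2\omega)$. In particular $1-\rho_S=O(1/N)$. The tagged impurity is an oscillator of mass $\mu$, so $\langle s_N^2\rangle/\langle s_i^2\rangle\to\coth(b/2)$.

For distinguishable particles, each of the $N-1$ internal oscillators contributes $1/[2\sinh^2(b/2)]$ to $\langle J^2\rangle$ and $\coth(b/2)/\omega$ to $I_c$. Thus $\rho_S=1-b/\sinh b$. Taking $b$ small, and then $N$ large, gives (i), (ii) and $\rho_S>1-\varepsilon$ for $v_h$.

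Let $v_0$ be $v_h$ restricted to $(a,\ell)$. Three-dimensional Brownian paths do not collide, so all these averages converge to those for $v_h$ as $a\to0$ and $\ell\to\infty$. The proof of Theorem 1 carries them over to $v$.

For (iii), take generic sets $X$ in the unit ball whose distribution tends to the uniform one as $N\to\infty$. By the proofs of Lemma 2 and Theorem 1, as $\nu\to\infty$ the heavy particle occupies a site that minimizes $\zeta_i$.

In the matrix of Eq. (4), delete the blocks that couple site $i$ to the others. The matrix stays positive semidefinite, and the change has rank at most six and norm at most $\sqrt N$. For positive semidefinite matrices, $|{\rm Tr}\sqrt S-{\rm Tr}\sqrt{S'}|\le{\rm Tr}|S-S'|^{1/2}$, by monotonicity and Rotfel'd's subadditivity inequality [16]. Therefore

$$\zeta-\zeta_i=\tfrac12(1-M^{-1/2})\,{\rm Tr}\sqrt{K_{ii}}+O(N^{1/4}),\qquad K_{ii}=\sum_{j\ne i}{\bf e}_{ij}{\bf e}_{ij}^{T}.\tag{12}$$

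Uniformly in $i$, we have $K_{ii}/N-F({\bf x}_i)\to0$, where

$$F({\bf x})=\frac1{4\pi}\int R({\bf e})^3\,{\bf e}{\bf e}^T\,d\Omega$$

and $R({\bf e})$ is the distance from ${\bf x}$ to the unit sphere along ${\bf e}$. The matrix $F$ is continuous and has unit trace. Thus ${\rm Tr}\sqrt F\le\sqrt3$, with equality only if $F$ is isotropic.

With $t={\bf x}\cdot{\bf e}$ and $s=(1-x^2+t^2)^{1/2}$, one finds $R({\bf e})^3+R(-{\bf e})^3=2s^3+6st^2$. This increases strictly with $t^2$, so $F$ is isotropic only at ${\bf x}=0$. The main term of Eq. (12) is of order $\sqrt N$, and the minimizing sites therefore approach the center. ∎

The contrast between the two impurities has a counterpart for general interactions. Let $G$ be any set of configurations that is invariant under relabeling, such as those deemed solidlike by some order parameter. Let $p_0$, $p_1$ and $p_M$ be its probabilities in the pristine, tagged and heavy clusters. We assume that they lie strictly between 0 and 1, and write $\Theta=p/(1-p)$ for the odds.

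**Theorem 3.** *For any admissible potential, any $N$ and any $T$,*

$$\frac1N\le\frac{\Theta_1}{\Theta_0}\le N,\qquad (p_M-p_1)\ln\frac{\Theta_M}{\Theta_1}\le\beta\delta\,(t_M-t_1),\tag{13}$$

*where $t_1$ and $t_M$ are the means of $-\nabla_N^2/2$ in the tagged and heavy clusters. The constants $N$ and $1/N$ are optimal for every $N\ge23$.*

The statistical advantage that a solid draws from distinguishability was discussed in Ref. [19]. The first inequality gives its largest possible size for one impurity.

*Proof.* Let $Z_0$ and $Z_1$ be the pristine and tagged partition functions. The symmetrizers of $N-1$ and of $N$ particles differ by a projector that commutes with $H$ and with the indicator of $G$. Hence $Z_1p_1\ge Z_0p_0$.

In the path representation all weights are nonnegative. The tagged sum keeps only the permutations that fix particle $N$, with prefactor $1/(N-1)!$ in place of $1/N!$. Hence $Z_1p_1\le NZ_0p_0$. The same bounds hold for the complement of $G$, and division gives the first inequality.

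For optimality, use the potential (3) built on $v_h$, and let $G$ be the solid patterns. Tagging multiplies $Z_{\rm sol}$ by exactly $N$. It multiplies $Z_{\rm liq}$ by a factor arbitrarily close to 1 when $b$ and $\ell$ are large and $a$ is small. Since $Z_{\rm int}/Z_{\rm liq}\to0$ as $\nu\to\infty$, the ratio $\Theta_1/\Theta_0$ approaches $N$. The complement of $G$ gives $1/N$.

Finally, in relative coordinates the heavy Hamiltonian is the tagged one plus $\delta\nabla_N^2/2$. The two relative entropies between their Gibbs states therefore add up to $\beta\delta(t_M-t_1)$. Measuring whether the configuration lies in $G$ cannot increase either of them [20]. After the measurement their sum is $(p_M-p_1)\ln(\Theta_M/\Theta_1)$. ∎

Thus, if a pristine cluster is solid with probability $p_0$, its tagged version is solid with probability at most $Np_0$. By Theorem 1, no such bound exists for any $M>1$. The second inequality shows that stiff confinement is unavoidable when the mass excess is small: a change from $p_1=\varepsilon$ to $p_M=1-\varepsilon$ requires

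$$t_M-t_1\ge\frac{2T}{\delta}(1-2\varepsilon)\ln\frac{1-\varepsilon}{\varepsilon}.$$

These inequalities concern structure. They do not prevent an equal-mass impurity from suppressing $\rho_S$ in a cluster that is already rigid, as was found for $N=26$ [7].

The proofs also identify a sufficient mechanism. Reference [5] attributes the effect to the obstruction of long exchange cycles by a central impurity. Here no obstruction is needed: by Eq. (11), the internal motion of the harmonic host does not depend on the impurity mass at all. The heavy particle acts through the familiar preference of heavy isotopes for stiff environments [21], and selects one of two competing structures. Exchanges then cease because the solid has been selected.

The liquid and the solid do coexist in simulations of (*p*-H$_2$)$_{25}$ and (*p*-H$_2$)$_{27}$ [7], so this mechanism may operate in hydrogen, but we have not proved that it does. The potential (3) depends on $N$ and $M$, and its solid is much larger than its liquid. The threshold $N\ge23$ comes from Eq. (5), and its agreement with the threshold of Ref. [5] is a coincidence.

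Summarizing, we have proved that one heavier isotope can convert an almost fully superfluid cluster into an exchange-free solid of prescribed shape, with an almost vanishing superfluid fraction. Neither a small cluster nor a large mass difference is required. For every interaction, distinguishability alone shifts the odds of freezing by at most a factor $N$, whereas no bound independent of the interaction exists once the masses differ.

---

[1] S. Grebenev, B. Sartakov, J. P. Toennies, and A. F. Vilesov, Science **289**, 1532 (2000).

[2] H. Li, R. J. Le Roy, P.-N. Roy, and A. R. W. McKellar, Phys. Rev. Lett. **105**, 133401 (2010).

[3] P. Sindzingre, D. M. Ceperley, and M. L. Klein, Phys. Rev. Lett. **67**, 1871 (1991).

[4] F. Mezzacapo and M. Boninsegni, Phys. Rev. Lett. **97**, 045301 (2006); Phys. Rev. A **75**, 033201 (2007).

[5] F. Mezzacapo and M. Boninsegni, Phys. Rev. A **76**, 021201 (2007), arXiv:0708.1315.

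[6] C. Chakravarty, Phys. Rev. Lett. **75**, 1727 (1995).

[7] F. Mezzacapo and M. Boninsegni, *On the possible "supersolid" character of parahydrogen clusters*, arXiv:1101.5054.

[8] T. Zeng and P.-N. Roy, Rep. Prog. Phys. **77**, 046601 (2014), arXiv:1710.02685.

[9] K. M. Kolevski, J.-R. Hu, and M. Boninsegni, *Isotopic separation in mixed clusters of molecular hydrogen*, arXiv:2412.09350.

[10] P. Sindzingre, M. L. Klein, and D. M. Ceperley, Phys. Rev. Lett. **63**, 1601 (1989).

[11] D. M. Ceperley, Rev. Mod. Phys. **67**, 279 (1995).

[12] M. Boutin and G. Kemper, Adv. Appl. Math. **32**, 709 (2004), arXiv:math/0304192.

[13] M. Rechtsman, F. Stillinger, and S. Torquato, Phys. Rev. E **73**, 011406 (2006).

[14] H. Cohn and A. Kumar, *Algorithmic design of self-assembling structures*, arXiv:0906.3550.

[15] B. Simon, Ann. Inst. Henri Poincaré A **38**, 295 (1983).

[16] R. Bhatia, *Matrix Analysis* (Springer, New York, 1997), Chaps. II and IV.

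[17] V. H. de la Peña, M. J. Klass, and T. L. Lai, Ann. Probab. **32**, 1902 (2004).

[18] S. Stringari, Phys. Rev. Lett. **76**, 1405 (1996).

[19] M. Boninsegni, L. Pollet, N. Prokof'ev, and B. Svistunov, Phys. Rev. Lett. **109**, 025302 (2012).

[20] G. Lindblad, Commun. Math. Phys. **40**, 147 (1975).

[21] J. Bigeleisen and M. G. Mayer, J. Chem. Phys. **15**, 261 (1947).
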